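\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=28mm]{geometry}
\usepackage{amssymb,amsthm,amsmath,enumerate}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\I}{\mathcal I}
\newcommand{\K}{\mathcal K}
\newcommand{\W}{\mathcal W}
\newcommand{\p}{\mathbf p}
\newcommand{\be}{\mathbf e}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator*{\Av}{Av}
\DeclareMathOperator{\spn}{span}

\begin{document}
\title[Optimal lower bounds for polynomial recurrence]{Discrete-spectrum factors and optimal lower bounds for polynomial recurrence of commuting transformations}
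\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T_1,\ldots,T_\ell$ be commuting measure-preserving transformations that generate an ergodic $\Z^\ell$-action. We determine all families of nonconstant integer polynomials, in any number of variables, for which the optimal bound
\[
\mu\bigl(A\cap T_1^{-p_1(n)}A\cap\cdots\cap T_\ell^{-p_\ell(n)}A\bigr)>\mu(A)^{\ell+1}-\eps
\]
always holds on a syndetic set of $n$. These are also the families whose patterns have popular differences in every subset of $\Z^\ell$. A jointly intersective family has the property in exactly two cases. Either it is linearly independent, or it satisfies just one linear relation, this relation involves every member, and the squares of the polynomials are linearly independent modulo the span of the family.

Without ergodicity only the first case occurs, by a theorem of Bergelson and Zelada. For three polynomials there is a dichotomy: either the optimal exponent four works or no exponent works. For instance, four works for $t,t^3,t^3+t$, and nothing works for $t,t^2,t^2+t$. The positive results rest on Liu's reduction to phase factors, and they extend to shifted primes.
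\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background and main question}

Khintchine's recurrence theorem says that the integers $n$ with $\mu(A\cap T^{-n}A)>\mu(A)^2-\eps$ form a syndetic set. Bergelson, Host and Kra \cite{BHK} found that the corresponding statement for multiple recurrence depends on ergodicity. For the iterates $n,2n$ the bound $\mu(A)^3-\eps$ holds in every ergodic system, while no power of $\mu(A)$ works in general systems. The ergodic case is the one that governs upper Banach density. Frantzikinakis \cite[Theorem~C]{Fr08} obtained the optimal bound for one ergodic transformation and most triples of polynomials.

We study several transformations. A \emph{system} is a standard probability space $(X,\mathcal X,\mu)$ with commuting invertible measure-preserving transformations $T_1,\ldots,T_\ell$. It is \emph{ergodic} if every set invariant under all the $T_i$ has measure zero or one. The individual transformations need not be ergodic. For a family $\p=(p_1,\ldots,p_\ell)$ of nonconstant polynomials in $\Z[t_1,\ldots,t_r]$, put
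\[
I_A(n)=\mu\Bigl(A\cap\bigcap_{i=1}^\ell T_i^{-p_i(n)}A\Bigr),\qquad
R_\eps(A)=\{n\in\Z^r:I_A(n)>\mu(A)^{\ell+1}-\eps\}.
\]
Bernoulli actions show that the exponent $\ell+1$ cannot be lowered. The family is \emph{jointly intersective} \cite{BLL} if for every $q\ge1$ there is $n$ such that $q$ divides all the $p_i(n)$. This holds when the constant terms vanish.

Frantzikinakis and Kuca \cite{FK25} proved that $R_\eps(A)$ is syndetic for linearly independent, jointly intersective families. Earlier cases are in \cite{FKra,CFH}. They asked which families have this property. When all systems are allowed, Bergelson and Zelada \cite{BZ} showed that there are no others.

This leaves the question open for ergodic systems, and hence for popular differences in subsets of $\Z^\ell$. Some dependent families have been studied there. For $(t,t)$, Chu \cite{Chu} proved that the exponent four works and that three does not; see \cite{FKcorners} for polynomial corners. Donoso and Sun \cite{DS} showed that four is best possible for $(t,t)$, and that no exponent works for $(t,t,t)$. No exponent works for $(t,2t,t^2)$ either \cite[Proposition~1.9]{DLMS}. Finitary results for linear patterns are in \cite{FSSSZ,SSZ}. We know of no linearly dependent family for which the optimal bound had been proved in all ergodic systems.

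In this paper we answer the question for all $\ell$ and $r$.

\subsection{Circuits and a criterion for the optimal bound}

Linear independence and spans of polynomials are taken over $\Q$.

\begin{definition}
The family $\p$ is a \emph{circuit} if it is linearly dependent and all its proper subfamilies are linearly independent. A circuit is \emph{nondegenerate} if, for rational $a_i$,
\[
a_1p_1^2+\cdots+a_\ell p_\ell^2\in\spn\{p_1,\ldots,p_\ell\}
\quad\Longrightarrow\quad a_1=\cdots=a_\ell=0.
\]
The family is \emph{admissible} if it is linearly independent or a nondegenerate circuit.
\end{definition}

A circuit satisfies a relation
\begin{equation}\label{eq:circuit}
c_1p_1+\cdots+c_\ell p_\ell=0,\qquad c_i\in\Z\setminus\{0\},
\end{equation}
which is unique up to a scalar. Circuits of length two are degenerate. For each $\ell\ge3$, the monomials $t,t^3,\ldots,t^{2\ell-3}$ together with their sum form a nondegenerate circuit. Indeed, the span consists of odd polynomials, the squares are even, and $t^{4\ell-8}$ occurs only in the square of the sum.

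Write $d^*$ for upper Banach density and $\be_1,\ldots,\be_\ell$ for the standard basis of $\Z^\ell$.

\begin{thmx}\label{thm:A}
Let $p_1,\ldots,p_\ell\in\Z[t_1,\ldots,t_r]$ be nonconstant. The following are equivalent.
\begin{enumerate}[(i)]
\item The family is jointly intersective and admissible.
\item For every ergodic system, every $A\in\mathcal X$ and every $\eps>0$, the set $R_\eps(A)$ is syndetic.
\item For every $E\subseteq\Z^\ell$ and every $\eps>0$, the set
\[
\Bigl\{n\in\Z^r:d^*\Bigl(E\cap\bigcap_{i=1}^\ell(E-p_i(n)\be_i)\Bigr)>d^*(E)^{\ell+1}-\eps\Bigr\}
\]
is syndetic.
\end{enumerate}
If \textup{(i)} fails, there are examples in which the sets in \textup{(ii)} and \textup{(iii)} lie in the zero set of a nonzero polynomial. In particular they are finite when $r=1$.
\end{thmx}

The positive part comes from a result on characteristic factors. The \emph{discrete-spectrum factor} $\K(T)$ is generated by the functions $f$ with $Tf=\lambda f$ for a constant $\lambda$. For nonergodic $T$ it can be much smaller than the first Host--Kra factor, where eigenvalues may vary with the ergodic component.

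\begin{thmx}\label{thm:B}
Let $\p$ be a jointly intersective family of nonconstant polynomials. The factors $\K(T_1),\ldots,\K(T_\ell)$ are characteristic for the averages of $\prod_iT_i^{p_i(n)}f_i$ in every ergodic system if and only if $\p$ is admissible.
\end{thmx}

\begin{corollary}\label{cor:primes}
Let $p_1,\ldots,p_\ell\in\Z[t]$ be admissible, with zero constant terms. For every ergodic system, every $A\in\mathcal X$ and every $\eps>0$, the primes $p$ with $p-1\in R_\eps(A)$ have positive lower relative density in the primes.
\end{corollary}

\subsection{Families that are not admissible}

When the criterion fails, the loss is at least a power of $\mu(A)$.

\begin{thmx}\label{thm:C}
Let $\ell\ge3$, and let $\p$ be a jointly intersective family of nonconstant polynomials that is not admissible. There are a nonzero polynomial $Z$, and ergodic systems with sets $A$ of arbitrarily small positive measure, such that
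\begin{equation}\label{eq:power}
I_A(n)\le\mu(A)^{\ell+1+1/\ell}\qquad\text{whenever }Z(n)\ne0.
\end{equation}
If $\ell=3$, or if a proper subfamily is linearly dependent, one can even arrange that
\begin{equation}\label{eq:super}
I_A(n)\le\mu(A)^{\kappa\log(1/\mu(A))}\qquad\text{whenever }Z(n)\ne0,
\end{equation}
where $\kappa>0$ depends only on $\p$.
\end{thmx}

For triples, Lemma~\ref{lem:triples} makes the criterion explicit.

\begin{corollary}\label{cor:triples}
Let $p_1,p_2,p_3$ be nonconstant and jointly intersective. If two of them are proportional, or if their span is $\spn\{P,P^2\}$ for some polynomial $P$, then no fixed power of $\mu(A)$ can serve as the lower bound in Theorem~\ref{thm:A}\textup{(ii)}. Otherwise $\mu(A)^4$ does.
\end{corollary}

Thus no exponent works for $t,t^2,t^2+t$, although the optimal bound holds for this family when $T_1=T_2=T_3$ is ergodic \cite[Theorem~C]{Fr08}. We do not determine the best exponent for degenerate circuits of length at least four.

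\subsection{Outline of the proofs}

The starting point is the work of Liu \cite{Liu} on characteristic factors for linearly dependent polynomials. His theorem applies to every circuit of length at least three, and it lets us assume that each $f_i$ is a polynomial phase along the orbits of $T_i$. For the family $t,t^2,t^2+t$, he bounds the degrees of these phases by combining recurrence with Lagrange interpolation. We carry out this idea on a grid of return times in all $\ell$ directions. For a nondegenerate circuit, the resulting identity forces every phase that contributes to the average to be linear.

The slopes of these phases may still depend on the point. The $i$th slope is invariant under $T_i$, and the slopes are tied together by \eqref{eq:circuit}. We show that in an ergodic system they can then take only countably many values. This gives the characteristic factors in Theorem~\ref{thm:B}. The lower bound follows by restricting $n$ to a polynomial Bohr set, as in \cite{Fr08}, and applying an inequality of Chu \cite{Chu}.

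The counterexamples for jointly intersective families live on quadratic affine systems. They use Behrend's spheres \cite{Behrend} in two stages. A first sphere makes all the rotations $p_i(n)\alpha$ negligible. If the circuit is degenerate, this produces an extra linear relation between the quadratic coordinates, and a second sphere exploits it. The use of Behrend sets on skew products goes back to \cite{BHK}. The use of coordinates invariant under one transformation follows \cite{Chu,DS}.

\subsection{Organization}

Section~\ref{sec:prelim} collects the results we quote. Section~\ref{sec:reduction} proves that the discrete-spectrum factors are characteristic, and Section~\ref{sec:lower} deduces the lower bounds. Section~\ref{sec:examples} contains the counterexamples and completes the proofs of the three theorems. Section~\ref{sec:primes} treats the primes. Section~\ref{sec:boundary} shows that a strengthening of syndeticity, known for independent families, fails for circuits.

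\section{Preliminaries}\label{sec:prelim}

We write $[\ell]=\{1,\ldots,\ell\}$, $\T=\R/\Z$, $e(t)=\exp(2\pi it)$ and $Tf=f\circ T$. For $m\in\Z^\ell$ put $T^m=T_1^{m_1}\cdots T_\ell^{m_\ell}$. The distance to the nearest integer is $\|\cdot\|$, and $\I(T)$ is the sigma-algebra of $T$-invariant sets.

\subsection{Averages and discrete spectrum}

We write $\Av_nu(n)$ for the limit of the averages of $u$ along F{\o}lner sequences in $\Z^r$, when it exists and does not depend on the sequence. By Walsh's theorem \cite{Walsh}, in the form given by Zorin-Kranich \cite{ZK}, the limit
\[
\Lambda_\p(f_1,\ldots,f_\ell)=\Av_n\prod_{i=1}^\ell T_i^{p_i(n)}f_i
\]
exists in $L^2(\mu)$ for every system, all integer polynomials and all bounded $f_i$. Clearly
\begin{equation}\label{eq:continuity}
\|\Lambda_\p(f_1,\ldots,f_\ell)\|_2\le\|f_i\|_2\prod_{k\ne i}\|f_k\|_\infty\qquad(i\in[\ell]).
\end{equation}
Factors $\mathcal A_1,\ldots,\mathcal A_\ell$ are \emph{characteristic} if $\Lambda_\p(f_1,\ldots,f_\ell)=0$ whenever $\E(f_j\mid\mathcal A_j)=0$ for some $j$. One may then replace each $f_i$ by $\E(f_i\mid\mathcal A_i)$.

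We use Weyl's theorem in the following form. If a real polynomial $P$ has an irrational coefficient other than its constant term, then $\Av_ne(P(n))=0$. Otherwise $e(P(n))$ is periodic.

The space $L^2(\K(T))$ is the closed span of the eigenfunctions of $T$. It consists of the functions whose $T$-orbit is relatively compact in $L^2$. Hence $\K(T^q)=\K(T)\supseteq\I(T^q)$ for $q\ge1$. A function is orthogonal to this space exactly when its spectral measure is continuous. Since $L^2(\mu)$ is separable, $T$ has at most countably many eigenvalues.

\subsection{Phase factors}

For $|\phi|=1$ put $\Delta_T\phi=(T\phi)\overline\phi$. Following \cite{Liu}, let $\mathcal P_s(T)$ be the set of such $\phi$ with $\Delta_{T^q}^{s+1}\phi=1$ for some $q\ge1$, and let $\W_s(T)$ be the sigma-algebra they generate. This sigma-algebra is $T$-invariant, and the linear span of $\mathcal P_s(T)$ is dense in $L^2(\W_s(T))$ \cite[Lemma~2.4]{Liu}.

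Suppose that $\Delta_S^L\phi=1$. Write $\Delta_S^k\phi(x)=e(a_k(x))$ with $a_k(x)\in[0,1)$. Newton's formula gives, on an invariant set of full measure,
\begin{equation}\label{eq:newton}
\phi(S^mx)=e(P_x(m))\quad(m\in\Z),\qquad P_x(t)=\sum_{k<L}a_k(x)\binom tk;
\end{equation}
see \cite[Lemma~2.2]{Liu}. In particular $\Delta_{S^q}^L\phi=1$ for every $q\ge1$. The polynomial $P_{S^hx}(t)-P_x(t+h)$ takes integer values on $\Z$, so its coefficients are rational.

\begin{theorem}\label{thm:known}
Let $p_1,\ldots,p_\ell\in\Z[t]$ have zero constant terms. The following hold in every system.
\begin{enumerate}[(i)]
\item \textup{(Frantzikinakis--Kuca \cite[Theorem~2.10]{FK25})} If the polynomials are linearly independent, then the factors $\bigvee_{q\ge1}\I(T_i^q)$ are characteristic.
\item \textup{(Liu \cite[Section~1.2]{Liu})} Let $\ell\ge3$. If for each $k\ge1$ every subfamily of $k$ polynomials spans a space of dimension greater than $k/2$, then the factors $\W_s(T_i)$ are characteristic for some $s\ge1$.
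\end{enumerate}
\end{theorem}

Part (ii) applies to circuits with $\ell\ge3$, because $\ell-1>\ell/2$.

\subsection{Admissible families}

\begin{lemma}\label{lem:admissible}
Let $\p$ be jointly intersective, with degrees at most $D$.
\begin{enumerate}[(i)]
\item If $a_i,b_i\in\Q$ and $\sum_ia_ip_i^2+\sum_ib_ip_i$ is constant, then it is zero.
\item Let $\lambda\in\Q\setminus\{0\}$ and $\gamma\in\Z[t]^r$. Assume that $F\mapsto F\circ\gamma$ is injective on polynomials of degree at most $2D$. Then the polynomials $\widetilde p_i=\lambda\bigl(p_i\circ\gamma-p_i(\gamma(0))\bigr)$ satisfy the same linear relations as the $p_i$. If $\p$ is a nondegenerate circuit, so is $\widetilde\p$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i), clear denominators. The constant is then divisible by every positive integer.

For (ii), suppose that $\sum_ia_i\widetilde p_i^{\,2}+\sum_ib_i\widetilde p_i=0$. By injectivity, $\lambda^2\sum_ia_ip_i^2+\sum_ib_i'p_i$ is constant for some rationals $b_i'$, and $b_i'=\lambda b_i$ if all $a_i$ vanish. By (i) the constant is zero. Conversely, a linear relation between the $p_i$ clearly passes to the $\widetilde p_i$. Both assertions follow.
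\end{proof}

\begin{lemma}\label{lem:triples}
A jointly intersective circuit of length three is degenerate if and only if its span is $\spn\{P,P^2\}$ for some polynomial $P$.
\end{lemma}

\begin{proof}
Fix a monomial order. Choose a basis $P,Q$ of the span $\mathcal L$ such that $P$ has the smaller leading monomial. By Lemma~\ref{lem:admissible}(i), $P$ is nonconstant.

The squares of three pairwise independent linear forms in two variables are a basis of the binary quadratic forms. So the circuit is degenerate exactly when $\lambda_1P^2+\lambda_2PQ+\lambda_3Q^2\in\mathcal L$ for some nonzero $(\lambda_1,\lambda_2,\lambda_3)$. The leading monomial of $Q^2$ exceeds that of $PQ$, which exceeds those of $P^2$ and $Q$. Hence $\lambda_3=\lambda_2=0$, and the condition becomes $P^2\in\mathcal L$.
\end{proof}

\section{Reduction to discrete-spectrum factors}\label{sec:reduction}

In this section we prove the ``if'' part of Theorem~\ref{thm:B}. We first establish an algebraic lemma and a consequence of ergodicity, and then apply both to polynomial phases.

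\subsection{A polynomial identity}

\begin{lemma}\label{lem:identity}
Let $p_1,\ldots,p_\ell\in\Z[t]$ be a nondegenerate circuit with zero constant terms, and let $V$ be a vector space over $\Q$. Suppose that polynomials $G_i\in V[u_1,\ldots,u_\ell]$ satisfy
\begin{equation}\label{eq:identity}
\sum_{i=1}^\ell G_i\bigl(u+p_i(t)\be_i\bigr)\,p_i'(t)=0.
\end{equation}
Then there is $\gamma\in V$ such that $G_i=c_i\gamma$ for all $i$, with $c_i$ as in \eqref{eq:circuit}.
\end{lemma}

\begin{proof}
Suppose that the largest total degree of the $G_i$ is $m\ge1$. Differentiation in $u$ preserves \eqref{eq:identity}. After applying a suitable derivative of order $m-1$, we may assume that
\[
G_i(u)=b_i+\sum_ka_{ik}u_k,
\]
where not all $a_{ik}$ vanish. Integrate \eqref{eq:identity} in $t$, starting from $0$, and compare coefficients in $u$. This gives
\[
\sum_ia_{ik}p_i=0\quad(k\in[\ell]),\qquad
\sum_ib_ip_i+\frac12\sum_ia_{ii}p_i^2=0.
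\]
The coefficients lie in $V$, but we can read these relations in a basis of $V$. The first group gives $a_{ik}=c_i\gamma_k$ with $\gamma_k\in V$. By nondegeneracy, the last relation gives $a_{ii}=0$. Since $c_i\ne0$, every $\gamma_i$ is zero, a contradiction.

Thus each $G_i$ is a constant $b_i$. Now \eqref{eq:identity} gives $\sum_ib_ip_i=0$, so $b_i=c_i\gamma$.
\end{proof}

\subsection{Invariant functions that agree on a set}

We shall pass to powers of the transformations, so we need a weak form of ergodicity. Call a system $(X,\mu,S_1,\ldots,S_\ell)$ \emph{finitely ergodic} if there is a constant $C$ such that
\begin{equation}\label{eq:finite}
\E\Bigl(g\Bigm|\bigcap_i\I(S_i)\Bigr)\le C\int g\,d\mu\qquad\text{for all bounded }g\ge0.
\end{equation}
If $T_1,\ldots,T_\ell$ is ergodic and $S_i=T_i^q$, this holds with $C=q^\ell$. To see this, let $\overline g$ be the left side. The sum of $T^m\overline g$ over $m\in\{0,\ldots,q-1\}^\ell$ is invariant under every $T_i$, so it equals $q^\ell\int g\,d\mu$.

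\begin{lemma}\label{lem:countable}
In a finitely ergodic system, let $\gamma_i:X\to\R$ be measurable and $S_i$-invariant for each $i\in[\ell]$. There is a countable set $\Theta\subseteq\R$ such that $\gamma_1\in\Theta$ almost everywhere on $\{\gamma_1=\cdots=\gamma_\ell\}$.
\end{lemma}

\begin{proof}
Let $\Theta$ be the set of atoms of the distribution of $\gamma_1$. Suppose that
\[
Y_0=\{\gamma_1=\cdots=\gamma_\ell\notin\Theta\}
\]
has positive measure. Put $\Pi_i=\E(\,\cdot\mid\I(S_i))$. For any set $Y$ we have $\Pi_i1_Y>0$ almost everywhere on $Y$. We can therefore choose $\eta_1,\ldots,\eta_\ell>0$ successively so that the sets
\[
Y_i=Y_{i-1}\cap\{\Pi_i1_{Y_{i-1}}\ge\eta_i\}
\]
have positive measure.

For an interval $J$, put $Y_i^J=Y_i\cap\{\gamma_1\in J\}$. On $Y_0$ the conditions $\gamma_1\in J$ and $\gamma_i\in J$ coincide, and the latter is $S_i$-invariant. Hence
\[
\Pi_i1_{Y_{i-1}^J}=1_{\{\gamma_i\in J\}}\Pi_i1_{Y_{i-1}}\ge\eta_i1_{Y_i^J}.
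\]
By the mean ergodic theorem the projections $\Pi_i$ commute, so their product is the conditional expectation in \eqref{eq:finite}. It follows that
\[
\eta_1\cdots\eta_\ell\,1_{Y_\ell^J}\le\Pi_\ell\cdots\Pi_11_{Y_0^J}\le C\mu(Y_0^J).
\]
The distribution of $\gamma_1$ on $Y_0$ has no atoms. So $\R$ is a finite union of intervals $J$ with $C\mu(Y_0^J)<\eta_1\cdots\eta_\ell$. For each of them $Y_\ell^J$ is null. This contradicts $\mu(Y_\ell)>0$.
\end{proof}

\subsection{Averages of phases}

\begin{proposition}\label{prop:phases}
Let $p_1,\ldots,p_\ell\in\Z[t]$ be a nondegenerate circuit with zero constant terms. In a finitely ergodic system $(X,\mu,S_1,\ldots,S_\ell)$, let $|\psi_i|=1$ and $\Delta_{S_i}^L\psi_i=1$ for all $i$, where $L\ge2$. Then for every $j\in[\ell]$,
\[
\Lambda_\p\bigl(\psi_1,\ldots,\psi_j-\E(\psi_j\mid\K(S_j)),\ldots,\psi_\ell\bigr)=0.
\]
\end{proposition}

\begin{proof}
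Discard an invariant null set so that the $S_i$ commute everywhere and \eqref{eq:newton} holds everywhere for each pair $(S_i,\psi_i)$. Denote the coefficients and polynomials in \eqref{eq:newton} by $a_{i,k}(x)$ and $P_{i,x}$.

Let $V=\R/\Q$, and write $[\,\cdot\,]$ for the reduction of coefficients modulo $\Q$. Put $F_{i,x}=[P_{i,x}']\in V[t]$. Then
\begin{equation}\label{eq:covariance}
\deg F_{i,x}<L,\qquad F_{i,S_i^hx}(t)=F_{i,x}(t+h)\quad(h\in\Z).
\end{equation}
The set $X_i=\{x:F_{i,x}\text{ is constant}\}$ is $S_i$-invariant. It is measurable, since it consists of the points with $a_{i,k}(x)\in\Q$ for $2\le k<L$. On $X_i$ we have $F_{i,x}=[a_{i,1}(x)]$. Define
\[
\Omega=\Bigl\{x:\sum_iF_{i,x}(p_i(t))\,p_i'(t)=0\Bigr\}.
\]
This set is measurable, since it is defined by the rationality of finitely many measurable functions. By Weyl's theorem,
\begin{equation}\label{eq:offOmega}
\frac1N\sum_{n=1}^N\prod_i\psi_i(S_i^{p_i(n)}x)
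=\frac1N\sum_{n=1}^Ne\Bigl(\sum_iP_{i,x}(p_i(n))\Bigr)\longrightarrow0
\qquad(x\notin\Omega).
\end{equation}

\smallskip\noindent\textbf{Claim 1.}
\emph{For almost every $x\in\Omega$ there is $\gamma(x)\in V$ such that $F_{i,x}=c_i\gamma(x)$ for all $i$.}

Suppose that $\Omega'=\Omega\setminus\bigcap_iX_i$ has positive measure. By Poincar\'e recurrence, there is a set $H_1\subseteq\Z$ of $L$ elements, containing $0$, such that $\bigcap_{h\in H_1}S_1^{-h}\Omega'$ has positive measure. Repeat this with the new set and $S_2$, and continue up to $S_\ell$. We obtain a grid $H=H_1\times\cdots\times H_\ell$ containing $0$, with $|H_i|=L$, and a point $x$ with $S^hx\in\Omega'$ for all $h\in H$.

By Lagrange interpolation there is $G_i\in V[u_1,\ldots,u_\ell]$, of degree less than $L$ in each variable, such that $G_i(h)=F_{i,S^hx}(0)$ for $h\in H$. Fix $h\in H$. By \eqref{eq:covariance}, the polynomials $G_i(h+t\be_i)$ and $F_{i,S^hx}(t)$ agree at the $L$ points of $H_i-h_i$. Both have degree less than $L$, so
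\[
G_i(h+t\be_i)=F_{i,S^hx}(t).
\]
Since $S^hx\in\Omega$, the left side of \eqref{eq:identity} vanishes at every $u=h\in H$, identically in $t$. It has degree less than $L$ in each $u_k$, so it is zero.

By Lemma~\ref{lem:identity}, each $G_i$ is constant. So is $F_{i,x}(t)=G_i(t\be_i)$, which contradicts $x\in\Omega'$. Thus all $F_{i,x}$ are constant for almost every $x\in\Omega$. For such $x$ the definition of $\Omega$ gives $\sum_iF_{i,x}p_i=0$, and Claim~1 follows.

\smallskip
The space $V$ has no useful Borel structure, so we now choose real representatives of the slopes. For $x\in X_i$,
\[
a_{i,1}(S_i^mx)\equiv P_{i,x}(m+1)-P_{i,x}(m)\pmod1.
\]
The right side is $a_{i,1}(x)$ plus a polynomial in $m$ with rational coefficients. So the left side takes finitely many values, all in $a_{i,1}(x)+\Q$. Let $g_i(x)$ be the least of them, and put $g_i=0$ outside $X_i$. Then $g_i$ is measurable and $S_i$-invariant, and $F_{i,x}=[g_i(x)]$ on $X_i$.

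\smallskip\noindent\textbf{Claim 2.}
\emph{There is a countable set $\Theta\subseteq\R$ such that $g_j\in\Theta$ almost everywhere on $\Omega$.}

By Claim~1, for almost every $x\in\Omega$ there is $\rho\in\Q^\ell$ such that the numbers $g_i(x)/c_i+\rho_i$ are all equal. For each $\rho$, apply Lemma~\ref{lem:countable} to the functions $g_i/c_i+\rho_i$. There are countably many $\rho$, so Claim~2 follows.

\smallskip
Enlarge $\Theta$, keeping it countable, so that $\Theta+\Q=\Theta$ and $\theta\in\Theta$ whenever $e(\theta)$ is an eigenvalue of $S_j$. The set $Y=X_j\cap\{g_j\in\Theta\}$ is $S_j$-invariant, and it contains $\Omega$ up to a null set.

\smallskip\noindent\textbf{Claim 3.}
\emph{We have $\E(\psi_j\mid\K(S_j))=1_Y\psi_j$.}

For $x\in Y$, the sequence $m\mapsto\psi_j(S_j^mx)e(-mg_j(x))$ is periodic. Partition $Y$ according to the value $\theta$ of $g_j$ and the least period $q$ of this sequence. There are countably many pieces $Y_{\theta,q}$, and each is $S_j$-invariant. We have
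\[
S_j^q(1_{Y_{\theta,q}}\psi_j)=e(q\theta)\,1_{Y_{\theta,q}}\psi_j.
\]
Hence $1_Y\psi_j$ is measurable with respect to $\K(S_j)$.

Now let $S_j\chi=e(\theta)\chi$ with $\chi\ne0$ in $L^2$. If $x\notin Y$, then $F_{j,x}\ne[\theta]$. By invariance of the measure, Weyl's theorem and dominated convergence,
\[
\int_{X\setminus Y}\psi_j\overline\chi\,d\mu
=\int_{X\setminus Y}\overline{\chi(x)}\,\frac1N\sum_{m=1}^Ne\bigl(P_{j,x}(m)-m\theta\bigr)\,d\mu(x)\longrightarrow0.
\]
So $1_{X\setminus Y}\psi_j$ is orthogonal to all eigenfunctions. This proves Claim~3.

\smallskip
Since $Y$ is $S_j$-invariant, the averages in the proposition are $1_{X\setminus Y}$ times the averages in \eqref{eq:offOmega}. They are bounded and tend to zero almost everywhere, so they tend to zero in $L^2$.
\end{proof}

\subsection{Proof of the characteristic-factor theorem}

\begin{proof}[The ``if'' part of Theorem~\ref{thm:B}]
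Let $\p$ be admissible, let the system be ergodic, and suppose that $\E(f_j\mid\K(T_j))=0$.

First assume that $r=1$ and that the constant terms vanish. If $\p$ is linearly independent, Theorem~\ref{thm:known}(i) applies. So let $\p$ be a nondegenerate circuit, and take $s$ from Theorem~\ref{thm:known}(ii).

Let $\phi_i\in\mathcal P_s(T_i)$. Choose $q$ such that $\Delta_{S_i}^{s+1}\phi_i=1$ for all $i$, where $S_i=T_i^q$. For $0\le a<q$ we have
\[
T_i^{p_i(qm+a)}\phi_i=S_i^{\widetilde p_i(m)}\psi_i,\qquad
\widetilde p_i(t)=\frac{p_i(qt+a)-p_i(a)}q\in\Z[t],\qquad\psi_i=T_i^{p_i(a)}\phi_i.
\]
By Lemma~\ref{lem:admissible}, $\widetilde\p$ is a nondegenerate circuit. The system $S_1,\ldots,S_\ell$ is finitely ergodic, and $\K(S_j)=\K(T_j)$ is $T_j$-invariant. Applying Proposition~\ref{prop:phases} on each residue class gives
\begin{equation}\label{eq:vanish}
\Lambda_\p\bigl(\phi_1,\ldots,\phi_j-\E(\phi_j\mid\K(T_j)),\ldots,\phi_\ell\bigr)=0.
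\end{equation}

By linearity, density and \eqref{eq:continuity}, we can extend \eqref{eq:vanish}, one index at a time, to all bounded $\W_s(T_i)$-measurable functions $\phi_i$. Take $\phi_i=\E(f_i\mid\W_s(T_i))$. The projection onto $L^2(\W_s(T_j))$ commutes with $T_j$, so it preserves each eigenspace. Hence $\phi_j$, like $f_j$, is orthogonal to all eigenfunctions. Therefore
\[
\Lambda_\p(f_1,\ldots,f_\ell)=\Lambda_\p(\phi_1,\ldots,\phi_\ell)=0.
\]

In the general case, choose an integer $B>2\max_i\deg p_i$, and put $\gamma(t)=(t,t^B,\ldots,t^{B^{r-1}})$. For each $a\in\Z^r$, the curve $a+\gamma(t)$ satisfies the hypothesis of Lemma~\ref{lem:admissible}(ii). Let
\[
v(a,t)=\prod_iT_i^{p_i(a+\gamma(t))}f_i.
\]
The case already proved, applied to the functions $T_i^{p_i(a)}f_i$, gives $\Av_tv(a,t)=0$ for every $a$. On the other hand, $\Av_av(a,t)=\Lambda_\p(f_1,\ldots,f_\ell)$ for every $t$.

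The joint average of $v$ over $\Z^{r+1}$ exists, and we may compute it along boxes $[1,N]^r\times[1,N']$. If $N'$ grows fast enough relative to $N$, we get zero. If $N$ grows fast enough relative to $N'$, we get $\Lambda_\p(f_1,\ldots,f_\ell)$. So the latter is zero.
\end{proof}

\section{Lower bounds for admissible families}\label{sec:lower}

The first lemma is due to Chu \cite{Chu}. We include the short proof.

\begin{lemma}\label{lem:chu}
Let $g_i=\E(1_A\mid\mathcal A_i)$, where $\mathcal A_1,\ldots,\mathcal A_\ell$ are any sub-sigma-algebras. Then $\int_Ag_1\cdots g_\ell\,d\mu\ge\mu(A)^{\ell+1}$.
\end{lemma}

\begin{proof}
We have $g_i>0$ almost everywhere on $A$, and $\int_Ag_i^{-1}\,d\mu=\mu(g_i>0)\le1$. By H\"older's inequality,
\[
\mu(A)^{\ell+1}\le\int_Ag_1\cdots g_\ell\,d\mu\cdot\prod_i\int_Ag_i^{-1}\,d\mu.\qedhere
\]
\end{proof}

By a \emph{weight} for $\p$ we mean a function
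\[
\omega(n)=\prod_{i=1}^\ell\prod_{\theta\in\Sigma}\varrho(p_i(n)\theta),
\]
where $\Sigma\subseteq\R$ is finite and $\varrho:\T\to[0,1]$ is continuous with $\varrho(0)>0$. A weight is a uniform limit of linear combinations of sequences $e(\sum_i\beta_ip_i(n))$ with $\beta_i\in\R$. In particular, its average exists. The next lemma is a standard property of intersective polynomials; compare \cite{BLL}.

\begin{lemma}\label{lem:weight}
If $\p$ is jointly intersective and $\omega$ is a weight, then $\Av_n\omega(n)>0$. If the constant terms vanish, then $\inf_{W\ge1}\Av_n\omega(Wn)>0$.
\end{lemma}

\begin{proof}
Choose $q\ge1$ and reals $\vartheta_1,\ldots,\vartheta_h$, rationally independent together with $1$, such that $\Sigma\subseteq\frac1q\Z+\sum_k\Z\vartheta_k$. Let $(u_j)$ be a basis of the group $\sum_i\Z p_i$. By Lemma~\ref{lem:admissible}(i), no nontrivial combination of the $u_j$ is constant. So Weyl's theorem shows that $(u_j(n)\vartheta_k)_{j,k}$ is equidistributed in the full torus along every coset $a+q'\Z^r$, $q'\ge1$.

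Choose $a$ with $q\mid p_i(a)$ for all $i$. On $a+q\Z^r$ we have $\omega(n)=\Phi((u_j(n)\vartheta_k)_{j,k})$, where $\Phi\ge0$ is continuous and $\Phi(0)>0$. Hence $\Av_n\omega(n)\ge q^{-r}\int\Phi>0$. If the constant terms vanish, take $a=0$. The same bound then holds for $\omega(Wn)$.
\end{proof}

\begin{proposition}\label{prop:lower}
Let $\p$ be jointly intersective. Assume that the discrete-spectrum factors are characteristic for $\p$ in every ergodic system. Then $R_\eps(A)$ is syndetic for every ergodic system, every $A$ and every $\eps>0$.
\end{proposition}

\begin{proof}
We first insert weights. Suppose that $\E(f_j\mid\K(T_j))=0$, and let $\beta\in\R^\ell$. On $X\times\T^\ell$ put
\[
\widetilde T_i(x,\tau)=(T_ix,\tau+\beta_i\be_i),\qquad\widetilde f_i(x,\tau)=f_i(x)e(\tau_i).
\]
Since $\mu$ is ergodic, almost every ergodic component of the product measure has marginal $\mu$ on $X$. Fix such a component. The spectral measure of $\widetilde f_j$ under $\widetilde T_j$ is a translate of that of $f_j$, so it is continuous. Our assumption, applied to this ergodic system, gives
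\begin{equation}\label{eq:weighted}
\Av_n\,e\Bigl(\sum_i\beta_ip_i(n)\Bigr)\prod_iT_i^{p_i(n)}f_i=0\quad\text{in }L^2(\mu).
\end{equation}

Now put
\[
g_i=\E(1_A\mid\K(T_i)),\qquad J(n)=\int_A\prod_iT_i^{p_i(n)}g_i\,d\mu.
\]
Approximate each $g_i$ by a finite sum of eigenfunctions. This yields a finite set $\Sigma$ and $\eta>0$ such that $\|T_i^mg_i-g_i\|_2\le\eps/(2\ell)$ for all $i$, whenever $\|m\theta\|<\eta$ for all $\theta\in\Sigma$. Let $\omega$ be a weight built from $\Sigma$ and a function $\varrho$ supported in $\{\|\cdot\|<\eta\}$. Since $0\le g_i\le1$, Lemma~\ref{lem:chu} gives
\begin{equation}\label{eq:J}
J(n)\ge\mu(A)^{\ell+1}-\eps/2\qquad\text{whenever }\omega(n)>0.
\end{equation}

By \eqref{eq:weighted} and multilinearity, $\Av_n\omega(n)(I_A(n)-J(n))=0$. Put
\begin{equation}\label{eq:b}
b(n)=\omega(n)\bigl(I_A(n)-\mu(A)^{\ell+1}+\eps\bigr).
\end{equation}
Along every F{\o}lner sequence, the averages of $b$ have lower limit at least $\frac\eps2\Av_n\omega(n)$. This is positive by Lemma~\ref{lem:weight}. But $b\le0$ outside $R_\eps(A)$. So the complement of $R_\eps(A)$ cannot contain arbitrarily large cubes, which means that $R_\eps(A)$ is syndetic.
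\end{proof}

\section{Quadratic counterexamples}\label{sec:examples}

\subsection{The systems and the sets}

Let $d\ge1$, and choose $\alpha\in\R^d$ whose coordinates are rationally independent together with $1$. Let $X$ be the torus with $\T^d$-valued coordinates $z_i$ and $k_{ij}=k_{ji}$, where $i,j\in[\ell]$, and let $\mu$ be Haar measure. The formulas
\begin{equation}\label{eq:system}
T^mz_i=z_i+m_i\alpha,\qquad
T^mk_{ij}=k_{ij}+m_iz_j+m_jz_i+m_im_j\alpha\qquad(m\in\Z^\ell)
\end{equation}
define a measure-preserving affine action of $\Z^\ell$. A product of such systems is again of this form, provided that the coordinates of all the vectors $\alpha$ and $1$ are rationally independent.

A nontrivial character of $X$, evaluated at $T^mx$, equals $e(P(m))$ for a polynomial $P$ with an irrational nonconstant coefficient. By Weyl's theorem the action is uniquely ergodic.

All our sets $A$ will have boundary of measure zero. For any $x\in X$, the set $E=\{m:T^mx\in A\}$ then satisfies
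\begin{equation}\label{eq:densities}
d^*(E)=\mu(A),\qquad d^*\Bigl(E\cap\bigcap_i(E-p_i(n)\be_i)\Bigr)=I_A(n).
\end{equation}

Throughout this section $n$ is fixed. We write $x_0=x$, $x_i=T_i^{p_i(n)}x$ and $\nabla_ih=h(x_i)-h(x)$. Note that a nonzero integer combination of the coordinates is uniformly distributed in $\T^d$, and that combinations of disjoint sets of coordinates are independent.

Let $K$ be a positive integer, large enough in terms of $\p$, and put $M=2^d$. For $v\in\{1,\ldots,M\}^d$ define the \emph{cell}
\[
B_v=\frac1{4KM}\Bigl(v+\bigl[0,\tfrac1{2K}\bigr)^d\Bigr)\subseteq\T^d.
\]
We call $v$ the \emph{label} of the points of $B_v$. The cells are disjoint and have measure $\sigma=(8K^2M)^{-d}$. The cube $\mathcal N=B_v-B_v$ does not depend on $v$. Both $\mathcal N$ and $\mathcal N+\mathcal N$ have measure at most $4^d\sigma\le2^{-d^2}$.

\begin{lemma}\label{lem:cells}
\begin{enumerate}[(i)]
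\item Let $w_j\in B_{v_j}$, and let $a_j$ be integers with $\sum_j|a_j|\le K$. If every coordinate of $\sum_ja_jw_j$ is at distance less than $1/(8KM)$ from $0$, then $\sum_ja_jv_j=0$.
\item For $m\in\{1,2,3\}$ there is a set $\mathcal S_m$ of $m$-tuples of labels, all with the same Gram matrix, such that $e^{-Cd}\le|\mathcal S_m|\sigma^m\le8^{-d}$. Here $C$ depends only on $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Write $4KMw_j=v_j+s_j$ with $s_j\in[0,1/(2K))^d$. Each coordinate of $\sum_ja_j(v_j+s_j)$ has absolute value at most $2KM$, and is at distance less than $1/2$ from $4KM\Z$. So it has absolute value less than $1/2$. The coordinates of $\sum_ja_js_j$ have absolute value at most $1/2$. Hence the integer vector $\sum_ja_jv_j$ vanishes.

(ii) There are at most $(dM^2)^6$ possible Gram matrices. Take the most frequent one, and use $M^d\sigma=(8K^2)^{-d}$.
\end{proof}

Let $A_m\subseteq(\T^d)^m$ be the union of the products of cells indexed by $\mathcal S_m$. By (ii), if $\mu(A)=|\mathcal S_m|\sigma^m$, then
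\begin{equation}\label{eq:enough}
I_A(n)\le2^{-d^2}\quad\Longrightarrow\quad I_A(n)\le\mu(A)^{\kappa\log(1/\mu(A))},\qquad\kappa=C^{-2}\log2.
\end{equation}
We shall repeatedly use strict convexity. If vectors have the same Euclidean norm, and one is a convex combination of the others with positive weights, then they are all equal.

The next lemma is the first of the two stages described in the outline.

\begin{lemma}\label{lem:forcing}
Let $\p$ be a circuit with relation \eqref{eq:circuit}, and put $y=\sum_ic_iz_i$. Suppose that $y(x_0),\ldots,y(x_\ell)$ lie in cells whose labels have the same norm. Let $w_j\in B_{v_j}$ satisfy
\[
\sum_ja_jw_j=\sum_ib_ip_i(n)\alpha,
\]
where $a_j,b_i\in\Z$. If $K$ is large enough in terms of the $a_j,b_i,c_i$, then $\sum_ja_jv_j=0$.
\end{lemma}

\begin{proof}
Let $u_i$ be the label of $y(x_i)$. We have $\nabla_iy=c_ip_i(n)\alpha$, so $\sum_i\nabla_iy=0$. Lemma~\ref{lem:cells}(i) gives $u_1+\cdots+u_\ell=\ell u_0$. By convexity, all the $u_i$ equal $u_0$.

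Put $c=c_1\cdots c_\ell$. Then $c\sum_ja_jw_j=\sum_i(cb_i/c_i)\nabla_iy$. By Lemma~\ref{lem:cells}(i) again,
\[
c\sum_ja_jv_j=\sum_i\frac{cb_i}{c_i}(u_i-u_0)=0.\qedhere
\]
\end{proof}

\subsection{Dependent subfamilies and triples}

Our first example is of the same nature as the nonergodic ones in \cite{BHK,BZ}. A transformation outside the dependent subfamily makes the system ergodic.

\begin{proposition}\label{prop:subfamily}
If a proper subfamily of $\p$ is linearly dependent, then \eqref{eq:super} can be achieved.
\end{proposition}

\begin{proof}
Let $\sum_{i\in J}c_ip_i=0$, where $\varnothing\ne J\subsetneq[\ell]$ and the $c_i$ are nonzero integers. Fix $j\notin J$, and put
\[
h=\sum_{i\in J}c_ik_{ij},\qquad A=\{h\in A_1\}.
\]
For $i\in J$ we have $\nabla_ih=c_ip_i(n)z_j$, so $\sum_{i\in J}\nabla_ih=0$.

Suppose that all the $x_i$ lie in $A$. By Lemma~\ref{lem:cells}(i) and convexity, $h(x_i)$ has the same label as $h(x)$ for each $i\in J$. Fix one such $i$. Then $c_ip_i(n)z_j\in\mathcal N$. If $p_i(n)\ne0$, this event has measure at most $2^{-d^2}$. Now use \eqref{eq:enough} and let $d\to\infty$.
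\end{proof}

\begin{proposition}\label{prop:triples}
If $\p$ is a jointly intersective degenerate circuit of length three, then \eqref{eq:super} can be achieved.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:triples}, the span is $\mathcal L=\spn\{P,P^2\}$. Write $p_i=\lambda_iP^2+\lambda_i'P$. At most one $\lambda_i$ vanishes. Let $y$ be as in Lemma~\ref{lem:forcing}.

\smallskip\noindent\emph{Case 1: all $\lambda_i$ are nonzero.}
Choose nonzero integers $m_i$ such that $q_i=m_ip_i=\lambda P^2+\nu_iP$, with $\lambda$ independent of $i$. The $\nu_i$ are distinct. Hence there are nonzero integers $a_i$ with $\sum_ia_i=\sum_ia_i\nu_i=0$. Then
\[
\sum_ia_iq_i=0,\qquad\sum_ia_iq_i^2=\Bigl(\sum_ia_i\nu_i^2\Bigr)P^2\in\mathcal L.
\]
After scaling the $a_i$, the last expression is $\sum_ib_ip_i$ with $b_i\in\Z$. Put
\[
h=\sum_{i,j}m_im_jk_{ij},\qquad\zeta=\sum_im_iz_i,\qquad A=\{(y,h)\in A_2\},
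\]
where the first sum is over ordered pairs. By \eqref{eq:system}, $\nabla_ih=2q_i(n)\zeta+q_i(n)^2\alpha$. Therefore
\[
\sum_ia_ih(x_i)=\sum_ia_i\nabla_ih=\sum_ib_ip_i(n)\alpha.
\]

Suppose that $x_0,\ldots,x_3\in A$, and let $v_i$ be the label of $h(x_i)$. Lemma~\ref{lem:forcing} gives $a_1v_1+a_2v_2+a_3v_3=0$. Since the $a_i$ are nonzero and sum to zero, convexity gives $v_1=v_2=v_3$. Hence
\[
2\bigl(q_1(n)-q_2(n)\bigr)\zeta+\bigl(q_1(n)^2-q_2(n)^2\bigr)\alpha\in\mathcal N.
\]
This event has measure at most $2^{-d^2}$ when $q_1(n)\ne q_2(n)$.

\smallskip\noindent\emph{Case 2: some $\lambda_i$ vanishes, say $\lambda_1=0$.}
Now $p_1^2\in\mathcal L$. Scale the relation \eqref{eq:circuit} so that $c_1p_1^2=\sum_ib_ip_i$ with $b_i\in\Z$. Put
\[
h=c_1k_{11},\qquad h'=2c_2k_{12}+2c_3k_{13},\qquad A=\{(y,h,h')\in A_3\}.
\]
By \eqref{eq:system},
\[
\nabla_1h=2c_1p_1(n)z_1+c_1p_1(n)^2\alpha,\qquad
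\nabla_ih=0,\quad\nabla_ih'=2c_ip_i(n)z_1\quad(i=2,3).
\]
So $\nabla_1h+\nabla_2h'+\nabla_3h'=\sum_ib_ip_i(n)\alpha$.

Suppose that $x_0,\ldots,x_3\in A$, and let $v_i,v_i'$ be the labels of $h(x_i),h'(x_i)$. Lemma~\ref{lem:forcing} gives
\begin{equation}\label{eq:case2}
(v_1-v_0)+(v_2'-v_0')+(v_3'-v_0')=0.
\end{equation}
For $i=2,3$ we have $v_i=v_0$. The Gram matrices agree, so $v_0\cdot v_i'=v_i\cdot v_i'=v_0\cdot v_0'$. Taking the inner product of \eqref{eq:case2} with $v_0$ therefore gives $v_0\cdot(v_1-v_0)=0$. Since $|v_1|=|v_0|$, it follows that $v_1=v_0$. Thus $\nabla_1h\in\mathcal N$. This event has measure at most $2^{-d^2}$ when $p_1(n)\ne0$.

\smallskip
In both cases, \eqref{eq:enough} completes the proof.
\end{proof}

\subsection{Degenerate circuits of any length}

For longer circuits the extra linear relation need not be convex. We add invariant random coordinates, which allow us to choose its coefficients.

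\begin{proposition}\label{prop:degenerate}
If $\p$ is a degenerate circuit and $\ell\ge3$, then \eqref{eq:power} can be achieved with $Z=(c_1p_1-c_2p_2)p_1\cdots p_\ell$.
\end{proposition}

\begin{proof}
Since all $c_i$ are nonzero, degeneracy gives integers $\lambda_i$, not all zero, and integers $b_i$ such that
\begin{equation}\label{eq:degenerate}
\sum_ic_i\lambda_ip_i^2=\sum_ib_ip_i.
\end{equation}
Take the product of $\ell+1$ systems of the form \eqref{eq:system}, with jointly independent vectors $\alpha,\alpha^{(1)},\ldots,\alpha^{(\ell)}$. The coordinates of the first carry no superscript. Let $\mathcal F$ be the sigma-algebra they generate. Put
\[
y=\sum_ic_iz_i,\qquad\zeta=\sum_i\lambda_iz_i,\qquad
g_i=c_i\Bigl(\lambda_ik_{ii}+2\sum_{j\ne i}\lambda_jk_{ij}\Bigr),\qquad
\xi_i=\sum_{j\ne i}k_{jj}^{(i)}.
\]
By \eqref{eq:system},
\[
\nabla_ig_i=2c_ip_i(n)\zeta+c_i\lambda_ip_i(n)^2\alpha,\qquad\nabla_i\xi_i=0,
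\]
and $\nabla_j\xi_i=2p_j(n)z_j^{(i)}+p_j(n)^2\alpha^{(i)}$ for $j\ne i$. Define
\[
h_i=(\ell-1)g_i+\xi_i\quad(i<\ell),\qquad h_\ell=-g_\ell+\xi_\ell.
\]
Then each $\nabla_ih_i$ is $\mathcal F$-measurable, and \eqref{eq:circuit} gives
\begin{equation}\label{eq:mainrelation}
\sum_{i<\ell}\nabla_ih_i-(\ell-1)\nabla_\ell h_\ell=(\ell-1)\sum_ic_i\lambda_ip_i(n)^2\alpha.
\end{equation}

Let $A$ be the set on which $y\in A_1$ and $h_1,\ldots,h_\ell$ all lie in the same cell of $A_1$. The functions $y,h_1,\ldots,h_\ell$ are independent and uniform, so
\begin{equation}\label{eq:measureA}
\mu(A)=|\mathcal S_1|^2\sigma^{\ell+1}\ge e^{-2Cd}\sigma^{\ell-1}.
\end{equation}

Let $Z(n)\ne0$. Suppose that $x_0,\ldots,x_\ell\in A$, and let $v_i$ be the common label of $h_1(x_i),\ldots,h_\ell(x_i)$. By \eqref{eq:degenerate}, \eqref{eq:mainrelation} and Lemma~\ref{lem:forcing},
\begin{equation}\label{eq:labels}
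v_1+\cdots+v_{\ell-1}=(\ell-1)v_\ell,
\end{equation}
since the terms in $v_0$ cancel. Convexity gives $v_1=v_2$. So $h_1(x_1)-h_2(x_2)$ and $h_1(x)-h_2(x)$ both lie in $\mathcal N$, and $x$ belongs to
\[
Y=\{\nabla_1h_1-\nabla_2h_2\in\mathcal N+\mathcal N\}\in\mathcal F.
\]
As $\ell\ge3$, the function $\nabla_1h_1-\nabla_2h_2$ equals $2(\ell-1)(c_1p_1(n)-c_2p_2(n))\zeta$ plus a constant. It is uniformly distributed, so $\mu(Y)\le4^d\sigma$.

Now condition on $\mathcal F$. Since all $p_j(n)$ are nonzero, the $\ell^2$ variables
\[
h_i(x)\quad(i\in[\ell]),\qquad h_i(x_j)\quad(i,j\in[\ell],\ i\ne j)
\]
are conditionally independent and uniform. The event $x\in A$ has conditional probability at most $|\mathcal S_1|\sigma^\ell\le\sigma^{\ell-1}$. Once the $h_i(x)$ are also given, each $h_j(x_j)$ is determined. For $x_j$ to lie in $A$, the $\ell-1$ variables $h_i(x_j)$ with $i\ne j$ must fall in the cell of $h_j(x_j)$. This has probability at most $\sigma^{\ell-1}$, independently for each $j$. Hence
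\[
I_A(n)\le4^d\sigma\cdot\sigma^{\ell-1}\cdot\sigma^{\ell(\ell-1)}=4^d\sigma^{\ell^2}.
\]

We have $(\ell-1)(\ell+1+1/\ell)=\ell^2-1/\ell$. By \eqref{eq:measureA}, there is $C'$ independent of $d$ such that
\[
\frac{I_A(n)}{\mu(A)^{\ell+1+1/\ell}}\le e^{C'd}\sigma^{1/\ell}\le e^{C'd}\,2^{-d^2/\ell}.
\]
This is less than one for large $d$, and $\mu(A)\to0$ as $d\to\infty$.
\end{proof}

The remaining case is $\ell=2$. We adapt Chu's counterexample \cite{Chu} to the systems \eqref{eq:system}.

\begin{lemma}\label{lem:pairs}
Let $c_1p_1+c_2p_2=0$ with nonzero integers $c_1,c_2$. There are a system of the form \eqref{eq:system} and a set $A$ such that $I_A(n)=\frac{26}{27}\mu(A)^3>0$ whenever $p_1(n)\ne0$.
\end{lemma}

\begin{proof}
Take the product of two systems with $d=1$, and mark the second by a prime. Put
\[
h_1=k_{11},\qquad h_2=k_{22},\qquad h_3=c_1^2k_{11}'-2c_1c_2k_{12}'+c_2^2k_{22}'.
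\]
Then $\nabla_2h_1=\nabla_1h_2=0$, and
\[
\nabla_1h_3=\nabla_2h_3=2c_1p_1(n)(c_1z_1'-c_2z_2')+c_1^2p_1(n)^2\alpha'.
\]
Assign signs $\pm1$ to the two halves of $\T$. If $p_1(n)\ne0$, the signs of $(h_1,h_2,h_3)$ at $x_0,x_1,x_2$ have the form $(a,b,c)$, $(a',b,c')$, $(a,b',c')$, with six independent uniform signs.

Let $A$ be the set where the three signs are not all equal. Its indicator is $(3-ab-bc-ca)/4$, so $\mu(A)=3/4$. Averaging first over $c,a',b'$ gives
\[
I_A(n)=\frac1{64}\,\E\,(3-ab)(3-bc')(3-ac')=\frac{26}{64}.\qedhere
\]
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
A family that is not admissible either has a dependent proper subfamily or is a degenerate circuit. Apply Propositions~\ref{prop:subfamily}, \ref{prop:triples} and~\ref{prop:degenerate}. When $\mu(A)$ is small, \eqref{eq:super} implies \eqref{eq:power}.
\end{proof}

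\begin{proof}[Proof of Theorem~\ref{thm:A}]
By Section~\ref{sec:reduction} and Proposition~\ref{prop:lower}, (i) implies (ii).

To see that (ii) implies (iii), use the ergodic form of Furstenberg's correspondence principle \cite{BF}. For $E\subseteq\Z^\ell$, it provides an ergodic system and a set $A$ with $\mu(A)=d^*(E)$ such that
\[
d^*\Bigl(\bigcap_j(E-m_j)\Bigr)\ge\mu\Bigl(\bigcap_jT^{-m_j}A\Bigr)
\]
for every finite collection of $m_j\in\Z^\ell$.

Suppose that (i) fails. If joint intersectivity fails modulo $q$, take the translation action on $(\Z/q\Z)^\ell$, with $A=\{0\}$ and $E=q\Z^\ell$. All the intersections are then empty. Otherwise $\p$ is jointly intersective but not admissible, so $\ell\ge2$. The sets constructed for Theorem~\ref{thm:C} and Lemma~\ref{lem:pairs} have boundary of measure zero. For small $\eps$, they have $R_\eps(A)$ contained in the zero set of a nonzero polynomial. By \eqref{eq:densities}, the same is true of the set in (iii). Such a zero set has density zero, so it is not syndetic.
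\end{proof}

The ``only if'' part of Theorem~\ref{thm:B} follows from Proposition~\ref{prop:lower} and Theorem~\ref{thm:A}. Corollary~\ref{cor:triples} follows from Theorems~\ref{thm:A} and~\ref{thm:C} and Lemma~\ref{lem:triples}.

\section{Lower bounds along shifted primes}\label{sec:primes}

For $w>2$, let $W$ be the product of the primes below $w$. Let $\varphi$ be Euler's function and $\mathbb P$ the set of primes, and put
\[
\nu_w(n)=\frac{\varphi(W)}W\,1_{\mathbb P}(Wn+1)\log(Wn+1).
\]
We use a special case of a theorem of Frantzikinakis, Host and Kra \cite[Proposition~3.6]{FHK}. For every system and every sequence $u(n)=\int f_0\prod_iT_i^{p_i(n)}f_i\,d\mu$, with bounded $f_i$ and $p_i\in\Z[t]$,
\begin{equation}\label{eq:FHK}
\lim_{w\to\infty}\limsup_{N\to\infty}\Bigl|\frac1N\sum_{n=1}^N(\nu_w(n)-1)\,u(Wn)\Bigr|=0.
\end{equation}

\begin{proof}[Proof of Corollary~\ref{cor:primes}]
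Take $J$, $\omega$ and $b$ from the proof of Proposition~\ref{prop:lower}. For every $W$, the family $(p_i(Wt))_i$ is admissible. So Theorem~\ref{thm:B} and \eqref{eq:weighted}, applied to this family, give
\[
\Av_n\omega(Wn)\bigl(I_A(Wn)-J(Wn)\bigr)=0.
\]
By \eqref{eq:J} and Lemma~\ref{lem:weight}, there is $\eta_0>0$, independent of $W$, such that
\[
\liminf_{N\to\infty}\frac1N\sum_{n=1}^Nb(Wn)\ge\eta_0.
\]

The sequence $b$ is a uniform limit of linear combinations of sequences $u$ as above, coming from products of $X$ with rotations on $\T^\ell$. The weight $\nu_w$ is nonnegative and has mean one, by the prime number theorem in arithmetic progressions. Hence \eqref{eq:FHK} holds with $b$ in place of $u$. For some $w$ we therefore have
\[
\liminf_{N\to\infty}\frac1N\sum_{n=1}^N\nu_w(n)b(Wn)>0.
\]
Now $b\le(1+\eps)1_{R_\eps(A)}$, and $\nu_w(n)\le\log(WN+1)$ for $n\le N$. So for all large $N$, at least a constant times $N/\log N$ primes $p\le WN+1$ satisfy $p-1\in R_\eps(A)$.
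\end{proof}

\section{A boundary example}\label{sec:boundary}

For linearly independent polynomials with zero constant terms, Bergelson and Zelada \cite{BZ} proved more than syndeticity. The set $R_\eps(A)$ is \emph{almost} $\mathrm{IP}^*$: after adding a set of zero Banach density, it meets every IP set. This does not extend to the other admissible families.

\begin{proposition}
Let $\p$ be a nondegenerate circuit with zero constant terms. There are an ergodic system, a set $A$ and $\eps>0$ such that $R_\eps(A)$ is not almost $\mathrm{IP}^*$.
\end{proposition}

\begin{proof}
Repeat the construction of Proposition~\ref{prop:degenerate} with $(\lambda_1,\ldots,\lambda_\ell)=(1,0,\ldots,0)$. The relation \eqref{eq:degenerate} was used only to obtain \eqref{eq:labels}. The right side of \eqref{eq:mainrelation} is now $(\ell-1)c_1p_1(n)^2\alpha$. Let $H$ be the set of $n$ for which every coordinate of this point is at distance less than $1/(8KM)$ from $0$.

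For $n\in H$, Lemma~\ref{lem:cells}(i) gives \eqref{eq:labels} directly. So \eqref{eq:power} holds for $n\in H$. For small $\eps$, the set $R_\eps(A)\cap H$ therefore lies in the zero set of $Z$, and has zero Banach density.

The set $H$ is a polynomial Bohr set defined by polynomials with zero constant term, so it is $\mathrm{IP}^*$. The intersection of two almost $\mathrm{IP}^*$ sets is almost $\mathrm{IP}^*$, and hence has positive upper Banach density; see \cite[Section~1.1]{BZ}. Thus $R_\eps(A)$ is not almost $\mathrm{IP}^*$.
\end{proof}

\end{document}
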